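# A short proof of anomalous diffusion on random planar maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gwynne and Hutchcroft, using a lower bound of Gwynne and Miller, proved that simple random walk on the uniform infinite planar triangulation travels graph distance $n^{1/4+o(1)}$ in $n$ steps. For a family of maps in the $\gamma$-Liouville quantum gravity (LQG) class they obtained the exponent $1/d_\gamma$. We give a short proof of both bounds for all of these maps. A last-exit decomposition and one mass transport replace the Markov type theory of the earlier proofs. The two capacity estimates we need both come from a single sum over cells. Only geometric facts about the maps are quoted.

## 1. Introduction

Let $(M,\rho)$ be one of the infinite rooted random planar maps of [GH, §1.3]:

1. the uniform infinite planar triangulation (UIPT) of type II ($\gamma=\sqrt{8/3}$);
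2. the uniform infinite spanning-tree-decorated map ($\gamma=\sqrt2$);
3. the uniform infinite bipolar-oriented map ($\gamma=\sqrt{4/3}$);
4. the other bipolar-oriented maps listed there, whose face degrees have exponential tails ($\gamma\in(0,\sqrt2)$);
5. the mated-CRT map, defined in Section 3, for any $\gamma\in(0,2)$.

In cases 1–4, $\rho$ is a uniformly chosen endpoint of the root edge. Let $d=d_\gamma>2$ be the volume growth exponent of Ding and Gwynne [DG, Theorem 1.6]. For the UIPT, $d=4$ by [A]. Let $X$ be simple random walk started at $\rho$, and put
$$D_n=\max_{j\le n}\operatorname{dist}(X_0,X_j).$$

**Theorem 1.** *For every $\zeta>0$ there is $\alpha>0$ such that*
$$\mathbb P\big[n^{1/d-\zeta}\le D_n\le n^{1/d+\zeta}\big]\ge 1-O(n^{-\alpha}).$$
*Moreover, $\log D_n/\log n\to 1/d$ almost surely.*

This contains Theorems 1.1 and 1.3 of [GH]. It also gives a polynomial error probability for the lower bound, where the estimate used in [GH] has a polylogarithmic one.

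### Previous proofs

The exponent $1/4$ was conjectured by Benjamini and Curien [BC13]. Gwynne and Miller [GM] proved the lower bound, building on the Dirichlet energy estimates of [GMS].

Gwynne and Hutchcroft [GH] proved the upper bound. They build a unimodular vertex weighting by recentring and rescaling the LQG surface at every vertex, and make it reversible on a randomly shifted finite piece of $M$. They then bound its moments and distortion, and apply a maximal form of the Markov type theorem for planar graphs [DLP].

The simplest previous proof I know is Lee's [L]. He showed that in a reversible random graph it suffices to know volumes and resistances up to subpolynomial factors. He covers the graph randomly by annuli at all scales, stretches them to obtain a reversible random metric, and applies Markov type theory to that metric. His resistance estimates rest on [GM] and [GMS].

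Scaling limits of the walk have been obtained for mated-CRT maps [BG] and, in a recent preprint, for tree-weighted maps [O]. These finer results are specific to their models and do not cover the UIPT.

### What is new

We keep Lee's idea of working with capacities of annuli, and simplify both halves of the argument.

* **From capacity to displacement.** Lemma 3 bounds the probability of a large displacement by *time × capacity / volume*. It works at one scale and its proof takes a few lines. It uses no Markov type, auxiliary metric or random covering.
* **The capacities.** Lemma 6 bounds one sum of squared relative cell diameters by comparing it with area. This gives both capacity estimates, and replaces the energy and resistance estimates of [GMS] and [GM].

The individual tools are classical. Lemma 2 is a standard kind of last-exit estimate. Lipschitz test functions, random rays, and comparison of energies along paths are used on these maps in [GMS] and [GM].

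The proof still relies on the geometric theory of LQG. The facts we quote are stated as (F1)–(F5). None is an estimate for random walk, resistance or harmonic functions, and all already underlie [GH], directly or through the results it cites.

**Conventions.** Graphs are infinite, connected and locally finite, and may have loops and multiple edges. The degree counts half-edges, and the walk follows a uniformly chosen half-edge. (Counting loops once would only change constants.) We write $B(x,r)$ for the set of vertices within distance $r$ of $x$, and $B(r)$ when $x$ is the root. An event depending on a large parameter $t$ holds *with polynomially high probability* (w.p.h.p.) if it fails with probability $O(t^{-\alpha})$ for some $\alpha>0$. Constants may depend on the model and on fixed small parameters.

## 2. From capacity to displacement

Let $P_x$ be the law of the walk from $x$ on a given graph, and let $\tau_U$ be its exit time from $U$. Put $\mathcal E(f)=\sum_{\text{edges }xy}(f(x)-f(y))^2$. For finite sets $A\subset U$, define
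$$\operatorname{Cap}(A,U)=\min\{\mathcal E(f): f=1\text{ on }A,\ f=0\text{ off }U\}.$$
For radii $a\le b$, abbreviate $\operatorname{Cap}(a,b)=\operatorname{Cap}(B(a),B(b))$.

For $y\in A$, let $e(y)$ be the probability that the walk from $y$ leaves $U$ before returning to $A$. Set $e=0$ off $A$. Dirichlet's principle [LP, Chapter 2] says that
$$\operatorname{Cap}(A,U)=\sum_y\deg(y)\,e(y).\tag{1}$$
We also use the standard bound
$$E_x[\tau_U]\le \frac{\sum_{y\in U}\deg(y)}{\operatorname{Cap}(\{x\},U)}.\tag{2}$$
It holds because the Green function $g_U$ of the killed walk satisfies
$$\frac{g_U(x,y)}{\deg y}=\frac{g_U(y,x)}{\deg x}\le\frac{g_U(x,x)}{\deg x}=\frac1{\operatorname{Cap}(\{x\},U)}.$$

**Lemma 2.** *For finite $A\subset U$ and $n\ge1$,*
$$\sum_{x\in A}\deg(x)\,P_x(\tau_U\le n)\le n\operatorname{Cap}(A,U).$$

*Proof.* A walk from $x\in A$ with $\tau_U\le n$ makes its last visit to $A$ before $\tau_U$ at some time $j<n$. By the Markov property at each fixed time $j$,
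$$P_x(\tau_U\le n)\le\sum_{j=0}^{n-1}\sum_y P_x(X_j=y)\,e(y).$$
Multiply by $\deg(x)$ and sum over $x\in A$. Stationarity gives $\sum_{x\in A}\deg(x)P_x(X_j=y)\le\deg(y)$, and (1) finishes the proof. ∎

So if a ball has large volume and small capacity, the walk escapes slowly from most of its vertices. To pass from most vertices to the root, we use the following fact.

> **(F1) The root.** Put $m=\deg$ in cases 1–4 and $m=1$ in case 5. For every measurable, isomorphism-invariant function $T\ge0$ of the graph and two vertices,
> $$\mathbb E\sum_y m(y)\,T(\rho,y)=\mathbb E\sum_x m(x)\,T(x,\rho).\tag{3}$$
> Also, $\deg\rho$ has an exponential tail.

Identity (3) is the mass transport principle. It holds in cases 1–4 because these maps are local limits of finite maps rooted at a uniform edge; see [AL] and [BC12, Proposition 2.5]. In case 5 it follows from translation invariance on $\mathbb Z$. References for the degree tails are collected in [GM, §1.3]. Note that $1\le m\le\deg$. We write $m(A)=\sum_{x\in A}m(x)$.

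**Lemma 3.** *Fix $0<r\le R$ and $V,c>0$. Call a vertex $x$ good if*
$$m(B(x,r/2))\ge V\quad\text{and}\quad\operatorname{Cap}(B(x,r),B(x,R))\le c.$$
*Then*
$$\mathbb P[\rho\text{ is good and }D_n>2R]\le nc/V.$$

*Proof.* Let $q(x)=\mathbf 1\{x\text{ is good}\}\,P_x(D_n>2R)$. Apply (3) with $T(x,y)=q(x)\mathbf 1\{\operatorname{dist}(x,y)\le r/2\}$ to get
$$V\,\mathbb E[q(\rho)]\le\mathbb E\big[q(\rho)\,m(B(r/2))\big]=\mathbb E\sum_{x\in B(r/2)}m(x)q(x).$$
The last sum vanishes unless $B(r/2)$ contains a good vertex $z$. In that case $B(r/2)\subset B(z,r)$. A walk that starts in $B(z,r)$ and moves distance more than $2R$ leaves $B(z,R)$. By Lemma 2 with $A=B(z,r)$ and $U=B(z,R)$, the sum is at most $nc$. ∎

The theorem now reduces to the following estimates, proved in Sections 3 and 4.

**Proposition 4.** *For each of the maps and each $\delta\in(0,1)$, w.p.h.p. as $r\to\infty$:*

* (i) $r^{d-\delta}\le|B(r)|\le r^{d+\delta}$;
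* (ii) *all degrees in $B(r)$ are at most $(\log r)^2$;*
* (iii) $\operatorname{Cap}(r,r^{1+\delta})\le r^\delta$;
* (iv) $\operatorname{Cap}(0,r)\ge r^{-\delta}$.

*Proof of Theorem 1.* Fix $\delta\in(0,1/3)$.

For the upper bound, define $r$ by $n=r^{d-3\delta}$. Apply Lemma 3 with $R=r^{1+\delta}$, $V=(r/2)^{d-\delta}$ and $c=r^\delta$. The root is good w.p.h.p. by (i) and (iii), and $nc/V\le2^dr^{-\delta}$. Hence w.p.h.p.
$$D_n\le 2n^{(1+\delta)/(d-3\delta)}.$$

For the lower bound, define $r$ by $n=r^{d+3\delta}$. By (2), (i), (ii) and (iv), w.p.h.p.
$$E_\rho[\tau_{B(r)}]\le(\log r)^2r^{d+2\delta}.$$
By Markov's inequality, w.p.h.p. $\tau_{B(r)}\le n$, that is, $D_n>n^{1/(d+3\delta)}$.

Taking $\delta$ small proves the first assertion. The almost sure limit follows from Borel–Cantelli along $n=2^k$ and the monotonicity of $D_n$. ∎

Part (ii) of the proposition is routine, so we deal with it first.

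**Lemma 5.** *For each of the maps, (i) implies (ii).*

*Proof.* Put $k=(\log r)^2$ and
$$T(x,y)=\mathbf 1\big\{\operatorname{dist}(x,y)\le r,\ \deg x\le k<\deg y,\ |B(y,r)|\le(2r)^{d+1}\big\}.$$
The right side of (3) is at most $k(2r)^{d+1}\,\mathbb P[\deg\rho>k]=O(1/r)$. So w.p.h.p. $T(\rho,y)=0$ for all $y$. Also, w.p.h.p. $\deg\rho\le k$ and $|B(2r)|\le(2r)^{d+1}$. On these events no $y\in B(r)$ has degree above $k$, since it would satisfy $T(\rho,y)=1$. ∎

## 3. The mated-CRT map

Let $Z=(Z^1,Z^2)$ be a pair of standard two-sided Brownian motions with correlation $-\cos(\pi\gamma^2/4)$. Call times $s\le t$ *glued* if $Z^i_s=Z^i_t=\min_{[s,t]}Z^i$ for $i=1$ or $i=2$.

For real $N\ge1$ and $x\in\mathbb Z$, let $I_x=[(x-1)/N,x/N]$. The graph $G^N$ has vertex set $\mathbb Z$ and root $0$. Distinct $x,y$ are joined by an edge when a time in $I_x$ is glued to a time in $I_y$. The edge is doubled if this happens for both values of $i$ and $|x-y|>1$. The *mated-CRT map* is $G=G^1$. By Brownian scaling, every $G^N$ has the law of $G$.

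Write $\mathbb D(s)=\{z\in\mathbb C:|z|<s\}$ and $\mathbb D=\mathbb D(1)$.

> **(F2) Mating of trees** [DMS, Theorem 1.9, §1.4.1, Definition 4.10 and §8.2]; see also [GMS, §1.2]. One can couple $Z$ with a $\gamma$-quantum cone $h$ in its circle average embedding, with area measure $\mu$, and a whole-plane space-filling $\mathrm{SLE}_{16/\gamma^2}$ curve $\eta:\mathbb R\to\mathbb C$, so that the following hold.
>
> * On $\mathbb D$, the field $h$ has the law of $h^0-\gamma\log|\cdot|$, where $h^0$ is a whole-plane Gaussian free field with average zero on $\partial\mathbb D$.
> * The curve is continuous and onto, tends to $\infty$ in both directions, and visits Lebesgue-almost every point once. Also $\eta(0)=0$ and $\mu(\eta([s,t]))=t-s$.
> * $\eta(s)=\eta(t)$ if and only if $s$ and $t$ are linked by a finite chain of glued pairs.

The *cell* of $x\in G^N$ is $H_x=\eta(I_x)$. By the last property, adjacent vertices have intersecting cells, and the cells containing a given point span a connected subgraph. A line segment is connected and meets finitely many cells, each of which is closed. It follows that *the cells meeting a line segment span a connected subgraph*. Let
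$$S=\{x\in\mathbb Z:H_x\cap\overline{\mathbb D(1/2)}\ne\emptyset\}.$$

> **(F3) Cells are small and round.** Fix $\xi\in(0,1)$. W.p.h.p. as $N\to\infty$, every $x\in S$ satisfies
> $$\operatorname{diam}H_x\le N^{-1/8}\quad\text{and}\quad\operatorname{area}H_x\ge(\operatorname{diam}H_x)^{2+\xi}.$$

Here diameter and area are Euclidean. The first bound is [GMS, Lemma 2.7], which allows any exponent below $2/(2+\gamma)^2$. The second then follows from [GHM, Proposition 3.4 and Remark 3.9]. That result says that, except with probability decaying faster than any power of $t$, every segment of $\eta$ in $\mathbb D$ of diameter $u\le t$ contains a disc of radius $u^{1+\xi/2}$.

> **(F4) Graph distances** [DG, Proposition 4.6]. Fix $\epsilon\in(0,1/d)$. W.p.h.p. as $N\to\infty$, in the graph $G^N$,
> $$H_x\subset\mathbb D(1/4)\ \text{ for all }x\in B(N^{1/d-\epsilon}),\qquad\text{and}\qquad S\subset B(N^{1/d+\epsilon}).$$

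We also need a standard moment bound: there are $p,\beta>0$ such that
$$\mathbb E[\mu(\mathbb D(s))^p]=O(s^\beta),\qquad 0<s\le1.\tag{4}$$
To see this, let $A_s=\mathbb D(s)\setminus\mathbb D(s/2)$. By scaling of the free field, $\mu(A_s)$ has the law of $s^{2-\gamma^2/2}e^{\gamma W}\mu(A_1)$, where $W$ is an independent centred Gaussian of variance $\log(1/s)$. Also $\mathbb E\mu(A_1)<\infty$. So for $p\in(0,1)$ we have $\mathbb E[\mu(A_s)^p]=O(s^\beta)$ with $\beta=p(2-\gamma^2/2)-p^2\gamma^2/2$, which is positive for small $p$. Summing over dyadic annuli gives (4), since $t\mapsto t^p$ is subadditive.

### One sum over cells

For $x\in S$ put
$$\ell_x=\max_{z\in H_x}|z|,\qquad w_x=\frac{\operatorname{diam}H_x}{\ell_x},$$
and put $w_x=0$ for $x\notin S$.

**Lemma 6.** *Fix $\epsilon\in(0,1)$. W.p.h.p. as $N\to\infty$, the cells of $S$ lie in $\mathbb D$, and*
$$N^{1-\epsilon}\le|S|\le N^{1+\epsilon},\qquad\sum_xw_x^2\le N^\epsilon.$$

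*Proof.* All the following statements hold w.p.h.p. By (F3) the cells of $S$ lie in $\mathbb D$. Hence $|S|\le N\mu(\mathbb D)\le N^{1+\epsilon}$, by (4) and Markov's inequality. Applying (F3) with $N^\epsilon$ in place of $N$ gives $\eta([-N^{-\epsilon},0])\subset\mathbb D(1/2)$, so $|S|\ge N^{1-\epsilon}$.

Let $a=(p+1)/\beta$. By (4), $\mu(\mathbb D(N^{-a}))<1/N$. No cell fits inside this disc, so $\ell_x\ge N^{-a}$ for all $x\in S$. Thus, for fixed $\xi\in(0,1)$,
$$\ell_x^{-2-\xi}\le N^{2a\xi}\,|z|^{\xi-2}\qquad\text{for all }z\in H_x.$$
Distinct cells overlap in zero area, so (F3) gives
$$\sum_{x\in S}w_x^{2+\xi}\le\sum_{x\in S}\frac{\operatorname{area}H_x}{\ell_x^{2+\xi}}\le N^{2a\xi}\int_{\mathbb D}|z|^{\xi-2}\,dz=\frac{2\pi}{\xi}N^{2a\xi}.$$
Every $w\ge0$ satisfies $w^2\le N^{-2}+N^\xi w^{2+\xi}$, as one sees by comparing $w$ with $1/N$. Since $|S|\le N^2$,
$$\sum_xw_x^2\le1+\frac{2\pi}{\xi}N^{(2a+1)\xi}.$$
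Now take $\xi<\epsilon/(2a+1)$. ∎

### Proof of Proposition 4 for $G$

Fix $\epsilon\in(0,1/d)$ and put $r_\pm=N^{1/d\pm\epsilon}$. We work in $G^N$, on the events of (F4) and Lemma 6. Since $G^N$ has the law of $G$, we may choose $N$ separately for each estimate so that $r=r_+$ or $r=r_-$. In each case we take $\epsilon$ small in terms of $\delta$.

*Parts (i) and (ii).* We have $B(r_-)\subset S\subset B(r_+)$. Therefore $|B(r_-)|\le N^{1+\epsilon}$ and $|B(r_+)|\ge N^{1-\epsilon}$. This proves (i), and Lemma 5 gives (ii). In particular, w.p.h.p. all degrees in $S\subset B(N)$ are at most $(\log N)^2$.

*Part (iii).* Define
$$g(z)=\min\{1,(2-4|z|)_+\},\qquad f(x)=g(\eta(x/N)).$$
By (F4), $f=1$ on $B(r_-)$ and $f=0$ off $B(r_+)$. For $x\in S$, the oscillation of $g$ on $H_x$ is at most $4\operatorname{diam}H_x\le4w_x$. On all other cells $g$ vanishes. Adjacent cells intersect, so $|f(x)-f(y)|\le4w_x+4w_y$ on every edge. Hence
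$$\operatorname{Cap}(r_-,r_+)\le\mathcal E(f)\le32\sum_x\deg(x)\,w_x^2\le32(\log N)^2N^\epsilon.$$
Taking $r=r_-$ proves (iii), because capacity decreases as the outer radius grows.

*Part (iv).* Let $f(0)=1$ and $f=0$ off $B(r_-)$. Put $\nabla f(x)=\max_{y\sim x}|f(x)-f(y)|$, so that $\sum_x\nabla f(x)^2\le2\mathcal E(f)$.

Let $\sigma$ be the segment from $0$ to a uniform point of $\partial\mathbb D(1/2)$. The cells meeting $\sigma$ span a connected subgraph. This subgraph contains the root and, by (F4), a vertex where $f=0$. Following a simple path between them gives
$$1\le\sum_{x\in S}\mathbf 1\{H_x\cap\sigma\ne\emptyset\}\,\nabla f(x).$$

Given the cells, $\sigma$ meets $H_x$ with probability at most $w_x$. Indeed, if $w_x<1$, then $H_x$ lies in a closed disc of radius $w_x\ell_x$ whose centre has modulus $\ell_x$. This disc subtends an angle $2\arcsin w_x\le\pi w_x$ at the origin.

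Averaging over $\sigma$ and applying Cauchy–Schwarz, we get
$$1\le\Big(\sum_xw_x\nabla f(x)\Big)^2\le2N^\epsilon\,\mathcal E(f).$$
Thus $\operatorname{Cap}(0,r_-)\ge N^{-\epsilon}/2$, which proves (iv). ∎

## 4. The other maps

Let $G_1,G_2$ be rooted graphs, with balls $B_1,B_2$ and capacities $\operatorname{Cap}_1,\operatorname{Cap}_2$. Write $\|u\|$ for the distance from a vertex $u$ to the root of its graph. An *$(N,L)$-routing from $G_1$ to $G_2$* is a root-preserving map $\phi$ from $B_1(N)$ to the vertices of $G_2$ with two properties:

* **(R1)** Each pair of distinct adjacent vertices $u,v\in B_1(N)$ is assigned a simple path from $\phi(u)$ to $\phi(v)$ of length at most $L$. Each vertex of $G_2$ lies on at most $L$ of these paths.
* **(R2)** $\|u\|\le L(\|\phi(u)\|+1)$ for all $u\in B_1(N)$.

Concatenating the paths along a geodesic shows that also $\|\phi(u)\|\le L\|u\|$.

> **(F5) Coupling** [GHS, Theorem 1.9 and Lemma 1.11]. Let $M$ be one of the maps 1–4, and let $G$ be the mated-CRT map with the same $\gamma$. There is $C\ge2$ such that, for each large $N$, one can couple $M$ and $G$ so that with probability $1-O(1/N)$ there are $(N,L)$-routings in both directions, where $L=(\log N)^C$.

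Here is the translation from the notation of [GHS]. The cited theorem gives maps $\phi,\psi$ in both directions between finite pieces $M_k$ and $G_k$, together with paths of polylogarithmic length and overlap. Erasing loops gives (R1). The compositions $\psi\circ\phi$ and $\phi\circ\psi$ move each vertex a polylogarithmic distance, which gives (R2). The cited lemma says that, for $k$ a large power of $N$, the pieces agree with $M$ and $G$ up to distance $N^2$ from the roots. These balls contain all the paths we use.

The root in [GHS] is the initial endpoint of the root edge. If $\rho$ is the other endpoint, reset $\phi(\rho)=0$ and $\psi(0)=\rho$, and prolong the paths at the roots. In each direction this affects at most $L$ paths, each by at most $L$ steps, so it only multiplies $L$ by a constant.

**Lemma 7.** *Suppose there is an $(N,L)$-routing from $G_1$ to $G_2$, with $N,L\ge1$. Then*
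$$|B_1(a)|\le2L\,|B_2(La)|\qquad\text{for }0\le a\le N.\tag{5}$$
*If also all degrees in $B_1(N)$ are at most $L$, then*
$$\operatorname{Cap}_1(a,L(b+1))\le L^3\operatorname{Cap}_2(La,b)\tag{6}$$
*whenever $0\le La\le b$ and $L(b+1)\le N-1$.*

*Proof.* Each $u\in B_1(N)$ belongs to an adjacent pair whose path contains $\phi(u)$. So $\phi$ is at most $2L$-to-one. It maps $B_1(a)$ into $B_2(La)$, which proves (5).

Let $F$ attain $\operatorname{Cap}_2(La,b)$. Put $f=F\circ\phi$ on $B_1(N)$ and $f=0$ elsewhere. Then $f=1$ on $B_1(a)$, and by (R2), $f=0$ off $B_1(L(b+1))$. In particular, only edges inside $B_1(N)$ contribute to $\mathcal E(f)$. For an adjacent pair $u,v$ with assigned path $\Gamma$, Cauchy–Schwarz gives
$$(f(u)-f(v))^2\le L\sum_{xy\in\Gamma}(F(x)-F(y))^2.$$
Each pair is joined by at most $L$ edges, and each edge of $G_2$ lies on at most $L$ paths. Hence $\mathcal E(f)\le L^3\mathcal E(F)$. ∎

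### Proof of Proposition 4 for the maps 1–4

Use (F5) with $N=r^3$, so that $L=r^{o(1)}$. We apply Proposition 4 for $G$ with $\delta/2$ in place of $\delta$. All the following bounds hold w.p.h.p.

By (5) in both directions,
$$\frac{|B_G(r/L)|}{2L}\le|B_M(r)|\le2L\,|B_G(Lr)|.$$
This proves (i), and Lemma 5 gives (ii). By (ii) at radius $N$, we may now use (6) in both directions.

Take $b=(Lr)^{1+\delta/2}$. For large $r$ we have $L(b+1)\le r^{1+\delta}$, so
$$\operatorname{Cap}_M(r,r^{1+\delta})\le L^3\operatorname{Cap}_G(Lr,b)\le L^3(Lr)^{\delta/2}\le r^\delta.$$
This is (iii). In the other direction,
$$\operatorname{Cap}_M(0,r)\ge L^{-3}\operatorname{Cap}_G(0,L(r+1))\ge L^{-3}(L(r+1))^{-\delta/2}\ge r^{-\delta}.$$
This is (iv), and the proof of Theorem 1 is complete. ∎

## 5. The Euclidean exponent

The remaining result of [GH], its Theorem 1.4, follows quickly. It states that for the walk on $G$, almost surely,
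$$\max_{j\le n}|\eta(X_j)|=n^{\theta+o(1)},\qquad\theta=\frac1{2-\gamma^2/2}.$$

Let $h_s(0)$ be the average of $h$ on $\partial\mathbb D(s)$, and let $R_N$ be the largest $s$ with
$$h_s(0)+(2/\gamma+\gamma/2)\log s=\gamma^{-1}\log N.$$
Since $h_s(0)/\log s\to-\gamma$ as $s\to\infty$, we have $R_N=N^{\theta+o(1)}$ almost surely. By scale invariance of the quantum cone [DMS, Proposition 4.13(i)] and of SLE, the curve $\eta(N\,\cdot)/R_N$ has the law of $\eta$.

Apply (F4) to this curve and use Borel–Cantelli. Almost surely, for all large dyadic $N$ and all vertices $x$ of $G$,
$$\|x\|\le N^{1/d-\epsilon}\ \Rightarrow\ |\eta(x)|<R_N/4,\qquad\|x\|>N^{1/d+\epsilon}\ \Rightarrow\ |\eta(x)|>R_N/2.$$
As $\epsilon$ is arbitrary, $|\eta(x)|=\|x\|^{d\theta+o(1)}$ as $\|x\|\to\infty$. Theorem 1 now gives the claim.
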